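# The geometry of correspondences for real multiplication in genus two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Mukamel computed a correspondence inducing real multiplication over the Hilbert modular surface of discriminant 5. It has genus 8 and bidegree (2,3). We determine the genus and bidegree for every nonsquare discriminant and every irrational multiplier $T$. They are $2\operatorname{tr}(T^2)+2$ and $(2,\operatorname{tr}(T^2))$, with a single exception caused by Wright's marked point. We then prove that these formulas hold, up to an absolute constant, for every degree two correspondence inducing such a $T$ on any genus two curve.

## 1. Introduction

An endomorphism of the Jacobian of a curve $C$ becomes concrete once it is written as $\psi_*\circ\phi^*$ for a curve $Z\subset C\times C$ with projections $\phi,\psi$. Kumar and Mukamel [KM] found such correspondences by computer for several genus two curves with real multiplication, and for the universal family of discriminant 5. They asked how the geometry of $Z$ depends on the curve and the endomorphism, and how it changes along loci such as Teichmüller curves and Shimura curves. We address these questions for all discriminants at once.

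Throughout, $D>0$ is a nonsquare discriminant and $K=\mathbb Q(\sqrt D)$. We let $C$ be a smooth complex curve of genus two whose Jacobian $J$ has real multiplication by $\mathcal O_D$. An element $T\in\mathcal O_D\setminus\mathbb Z$ has real conjugates $\lambda_1,\lambda_2$, and we put
$$N=\operatorname{tr}(T^2)=\lambda_1^2+\lambda_2^2.$$
A base point $P_0\in C$ determines the correspondence $Z(T,P_0)$ used in [KM]. Its fiber over a general point $P$ is the pair $Q,Q'$ with $Q+Q'-2P_0\sim T(P-P_0)$. Genus always means geometric genus.

**Universal families.** Our first result treats every Hilbert modular surface $Y(\mathcal O_D)$.

**Theorem 1.** *Fix $D$ and $T$. Let $C$ be a general point of $Y(\mathcal O_D)$ and let $P_0$ be a zero of an eigenform. Then $Z=Z(T,P_0)$ is irreducible, and*
$$g(Z)=2N+2,\qquad \deg\psi=N,$$
*unless $D=5$ and $T^2+T-1=0$. In that case $g(Z)=5$ and $\deg\psi=2$.*

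For $T^2-T-1=0$ we recover the values 8 and 3 of [KM, Section 6]. The exceptional case gives a smaller universal correspondence for discriminant 5. It occurs because the equation $T(P-P_0)=\eta(P_0)-P_0$, with $\eta$ the hyperelliptic involution, then has a solution $P\in C$. This is the marked point conjectured by Wright and constructed in [KM]. Our proof of its existence needs no computer.

**Special curves.** The genus can drop when $C$ or $P_0$ is special. It never drops far.

**Theorem 2.** *There is an absolute constant $c_0$ with the following property. For all $D$, $C$ and $T$, every irreducible correspondence $Z\subset C\times C$ with $\deg\phi=2$ which induces $T$ satisfies*
$$2N-c_0\le g(Z)\le 2N+3,\qquad N-c_0\le\deg\psi\le N.$$

Thus the correspondences in Theorem 1 are optimal among those of degree two, up to an additive constant. We do not make $c_0$ explicit. On a fixed curve we can say more.

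**Theorem 3.** *Let $(C,P_0)$ be defined over $\overline{\mathbb Q}$.*

*(a) Suppose $R-P_0$ has infinite order for every eigenform zero $R$. Then, for all $T$ outside finitely many lines $\mathbb QT_j\subset K$, the curve $Z(T,P_0)$ is smooth of genus $2N+3-3k$, where $k=\#\{P\in C:T(P-P_0)=\eta(P_0)-P_0\}$.*

*(b) If $R$ is an eigenform zero and $(T-2)(R-P_0)=0$, then $Z(T,P_0)$ is singular.*

When $P_0$ is a Weierstrass point, the hypothesis of (a) fails along every Teichmüller curve in $Y(\mathcal O_D)$, by Möller's torsion theorem [Mö]. Part (b) then applies to a whole congruence class of $T$.

**Prior work.** The construction of $Z(T,P_0)$ and the trace bound on its degree come from van Wamelen's method [vW, KM]. Equations can also be found from a differential system [CE, CMSV, KPR]. That Wright's point has no analogue in other discriminants follows from Apisa's classification of periodic points [A]; we include a direct argument. The main new task is to control the tangencies between two curves in $J$. Ulmer and Urzúa [UU] study a similar transversality problem on elliptic surfaces.

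Our tangencies are the branches, at one point, of a curve in $J$ of bounded genus and unbounded degree. The recent preprint [U] contains bounds for such multiplicities which are polylogarithmic in the degree. It also contains degree-independent bounds when the Jacobian of the curve maps to the ambient variety by an isogeny. Theorem 2 needs a degree-independent bound without that hypothesis.

We obtain it by two arguments. One follows the strategy of DeMarco, Krieger and Ye [DKY], who bound the common small points of two heights through their mutual energy. The other combines Yuan's uniform Bogomolov theorem [Y2] and his perturbation of metrics [Y1] with Dyson's lemma, in the manner of Vojta's proof of the Mordell conjecture.

**Outline.** Section 2 expresses the genus in terms of tangencies. Section 3 proves Theorem 1 by degeneration. Sections 4 and 5 develop the height estimates, and Section 6 proves Theorems 2 and 3.

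## 2. Background

This section reduces the theorems to an intersection problem in $J$. We refer to [BL] for the standard facts on Jacobians.

**Correspondences of degree two.** Embed $C$ in $J$ by subtracting a theta characteristic. Then $C$ is a theta divisor, $\eta=-1$, and the Weierstrass points are 2-torsion. The sum map $\operatorname{Sym}^2C\to J$ is the blow-up of the origin.

A correspondence of degree two amounts to a map $C\to\operatorname{Sym}^2C$. It induces $T$ exactly when this map lifts $P\mapsto TP-c$ for some $c\in J$. For $Z(T,P_0)$ we have $c=(T-2)P_0$. Define
$$f:C\times C\to J,\qquad f(P,Q)=TP-2Q-c.$$

The set $f^{-1}(0)$ is finite. Indeed, the curves $T(C)-c$ and $[2]C$ generate $J$, so $C$ maps birationally onto each. If they coincided, $T/2$ would come from an automorphism of $C$. This is impossible because its eigenvalues are real and irrational.

Call $P\in C$ *exceptional* if $TP=c$, and let $k$ be the number of exceptional points. A *tangency* is a point of $f^{-1}(0)$ of multiplicity greater than one. Let $b_P$ be the total multiplicity of $f^{-1}(0)$ over $P$, reduced by 6 if $P$ is exceptional.

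**Proposition 4.** *We have $\deg\psi=N-k$. The curve $Z$ is singular over $P$ exactly when $b_P\ge2$. If $Z$ is irreducible, as it is when some $b_P$ is odd, then*
$$g(Z)=2N+3-3k-\sum_P\lfloor b_P/2\rfloor. \tag{1}$$
*If no tangency lies over $P$, then $b_P\le1$.*

*Proof.* The map $P\mapsto TP-c$ pulls a theta divisor back to degree $N$. It is an immersion, so its lift pulls the exceptional curve back to the reduced sum of the exceptional points. The total transform of $Q+C$ is the exceptional curve plus the curve of pairs containing $Q$. Hence $\deg\psi=N-k$.

The curve $[2]C$ is numerically four times a theta divisor and has six smooth branches at the origin. Its strict transform is the diagonal of $\operatorname{Sym}^2C$. So the branch divisor of $\phi$ is $\sum b_PP$, of degree $4N-6k$. Locally $Z$ is $y^2=z^{b_P}$, and Riemann–Hurwitz gives (1). Finally, $f^{-1}(0)$ has six points over an exceptional $P$ and at most one over any other. ∎

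**Tangencies.** Let $\omega_i$ be an eigenform with eigenvalue $\lambda_i$. Put $t=\omega_2/\omega_1$ and $\mu=\lambda_2/\lambda_1$. Locally, $f$ has components $G_i=\lambda_i\int^P\omega_i-2\int^Q\omega_i$. Computing $dG_1\wedge dG_2$ shows that the tangencies are the points of $f^{-1}(0)$ on the curve
$$\Gamma:\quad t(Q)=\mu\,t(P). \tag{2}$$

The next lemma is a standard kind of zero estimate; compare [NW].

**Lemma 5.** *The multiplicities of $f^{-1}(0)$ are bounded by an absolute constant.*

*Proof.* Let $C$, an arbitrary basis $\omega_1,\omega_2$, arbitrary scalars $\lambda_1,\lambda_2$ and the point $(P,Q)$ vary in a parameter space of finite type. Cover it by finitely many affine sets on which, say, $dG_1$ is nowhere zero and its kernel is spanned by an algebraic vector field $\partial$ along $C\times C$. The multiplicity is the least $l\ge1$ with $\partial^lG_2\ne0$ at the point. These are regular functions, and the ideals $(\partial G_2,\dots,\partial^lG_2)$ stabilize. ∎

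**Examples.** If $R$ is an eigenform zero and $f(R,R)=0$, then $(R,R)$ is a tangency by (2). If $R$ is not exceptional, then $b_R\ge2$. If it is, then $2R=0$, so $R$ is a double zero. The $G_i$ are then odd functions at $(R,R)$, so the multiplicity is at least 3 and again $b_R\ge2$. This proves Theorem 3(b).

Formula (1) matches the individual examples in [KM]. A Weierstrass base point is exceptional. With $k=1$ and no tangencies we get $(g,\deg\psi)=(2N,N-1)$, which gives their values $(6,2)$ and $(12,5)$. A double zero at $P_0$ accounts for the drop to $(11,5)$ on the Teichmüller curve $W_{12}$. The values $N=4$, $k=0$ give $(11,4)$.

**Equations.** For completeness we recall how the method of [CE, CMSV] presents the curves of Theorem 1, uniformly in $D$. Write $C$ as $u^2=F(x)$, with $P_0=(0,1)$, $\omega_1=x\,dx/u$ and $\omega_2=dx/u$. Put $I_i(x)=\int_0^x\omega_i$. The equations
$$I_i(X)+I_i(X')=\lambda_iI_i(x),\qquad i=1,2,$$
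determine $X+X'$ and $XX'$ recursively as power series in $x$.

These series are functions on $C$ with a common polar divisor of degree at most $2N$. Let $V$ be spanned by the $x^i$ with $0\le i\le N+1$ and the $ux^i$ with $0\le i\le N-2$. By Riemann–Roch, the linear system
$$A_0(X+X')+A_1\equiv A_0XX'-A_2\equiv0\pmod{x^{4N+3}}$$
has a nonzero solution in $V^3$. Counting poles shows that the congruences are then equalities. Thus $A_0X^2+A_1X+A_2=0$ defines the double cover $Z\to C$.

## 3. Correspondences over Hilbert modular surfaces

We now prove Theorem 1, so $c=(T-2)P_0$ with $P_0$ an eigenform zero. For general $C$ this zero is simple, so $P_0$ is not exceptional. The point $(P_0,P_0)$ is a tangency. We locate the exceptional points and the other tangencies by letting $C$ break into two elliptic curves and magnifying the node.

**The degeneration.** Choose an integer $j\equiv D\pmod 2$ with $j^2<D$, and put $n=(D-j^2)/4$ and $r=j/\sqrt D$. For $D>5$ there are at least two possible values of $r^2$. For $D=5$ we have $r^2=1/5$.

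The period matrices with $\tau_{11}=j\tau_{12}+n\tau_{22}$ have real multiplication by $\mathcal O_D$, with $(j+\sqrt D)/2$ acting on $\mathbb C^2$ by $\left(\begin{smallmatrix}j&n\\1&0\end{smallmatrix}\right)$. When $\tau_{12}=0$ the abelian surface is a product $E_+\times E_-$.

Choose linear coordinates $(v_1,v_2)$ in which $\beta\in K$ acts by $\operatorname{diag}(\beta_1,\beta_2)$. After scaling, $E_\pm$ is the image of the line $\ell_\pm:v_1=(r\pm1)v_2$. The union of these lines is the zero set of
$$q(v)=v_1^2-2rv_1v_2-(1-r^2)v_2^2.$$
Conjugating the real multiplication if necessary, we take $P_0$ to be a zero of $dv_1$.

The surface $Y(\mathcal O_D)$ is irreducible [Mc], and the conditions we study are constructible. A condition holding on a Zariski dense set therefore holds along a sequence $\tau\to\tau^0$, with $\tau^0$ diagonal and $\tau-\tau^0=O(\tau_{12})$. We pass to subsequences freely.

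Embed $C$ as the zero set of the even theta function $\vartheta_\tau$ which at $\tau^0$ is a product of two odd elliptic theta functions. The heat equation gives $|\vartheta_\tau(0)|\asymp|\tau_{12}|$. So there is a number $\rho$ with $|\rho|^2\asymp|\tau_{12}|$ such that, up to a constant factor and on compact sets,
$$\vartheta_\tau=\vartheta_{\tau^0}+O(\rho^2),\qquad \vartheta_\tau(v)=q(v)-(1-r^2)\rho^2+O(|\rho v|^2+|v|^4).$$
Periods and torsion points of bounded order move by $O(\rho^2)$. We deduce three facts.

(i) Magnify by $1/\rho$ about a torsion point of bounded order. If the point is the origin, $C$ converges to the hyperbola $\mathcal C:q=1-r^2$. Otherwise $C$ converges to one of the lines $\ell_\pm$ or leaves every compact set.

(ii) Suppose $P\in C$ and $\operatorname{dist}(P,0)/|\rho|\to\infty$. Then $P$ is within $O(|\rho|^2/\operatorname{dist}(P,0))=o(\rho)$ of one of the $E_\pm$, and its tangent direction tends to $\ell_\pm$.

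(iii) The form $dv_1$ has simple zeros on $\mathcal C$ at $\pm z$, where $z=(1-r^2,-r)$. So, for a suitable sign of $\rho$, we have $P_0/\rho\to z$.

For $\beta\in K$ we compute
$$q(\beta z)=(1-r^2)\bigl(\beta_1^2-r^2(\beta_1-\beta_2)^2\bigr). \tag{3}$$
The number $r(\beta_1-\beta_2)$ is rational. Hence $\beta z\notin\ell_\pm$ whenever $\beta$ is irrational.

**Proposition 6.** *For general $C$ we have $k=1$ if $T^2+T-1=0$, and $k=0$ otherwise.*

*Proof.* Put $\beta=1-2/T$. An exceptional point has the form (a point of $\ker T$) $+\,\rho(\beta z+o(1))$. By (i), $\beta z$ lies on $\mathcal C$, so
$$\beta_1^2-r^2(\beta_1-\beta_2)^2=1.$$
This equation determines $r^2$, so $D=5$. It also shows that $\beta^2$ is rational. Thus $\beta_2=-\beta_1$ and $\beta^2=5$, which means $T^2+T-1=0$.

In that case $T$ is a unit, so $k\le1$. Put $\gamma=T^{-1}$, so that $\gamma^2=\gamma+1$, and define $m:C\to J$ by $m(P)=\gamma P+(1-\gamma)P_0$. Its image is not $C$, since $\gamma$ has infinite order. The divisor $m^*C$ has degree $\operatorname{tr}(\gamma^2)=3$. It contains $2P_0$ because the tangent line at $P_0$ is an eigenline.

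We find the third point by summing $m^*C$ in $J$. Without the translation in $m$, the divisor would be symmetric, with sum a 2-torsion point $\varepsilon$. Translating the map by $w$ changes the sum by $-\gamma w$, as $\gamma$ is self-adjoint. So the sum is $\varepsilon-\gamma(1-\gamma)P_0=\varepsilon+P_0$, and the third point is $\varepsilon-P_0$.

If $\varepsilon\ne0$, then $C\cap(C+\varepsilon)$ consists of two Weierstrass points, and $P_0$ is not one of them. Hence $\varepsilon=0$. So $m(-P_0)=(1-2\gamma)P_0$ lies on $C$, and it is exceptional. ∎

**Proposition 7.** *For general $C$, the only tangency is $(P_0,P_0)$, and it has multiplicity two.*

*Proof.* Suppose that along our sequence $(P,Q)$ is another tangency, or equals $(P_0,P_0)$ and has larger multiplicity.

If (ii) applies to both $P$ and $Q$, then $T$ carries the limiting direction at $P$ to that at $Q$. So $TP-2Q=(T-2)P_0$ is within $o(\rho)$ of one of the $E_\pm$. This gives $(T-2)z\in\ell_\pm$, contrary to (3).

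Hence one of $P,Q$ is $O(\rho)$. By the equation $f=0$, the other is within $O(\rho)$ of a point of $\ker T$ or $J[2]$. Magnify as in (i) and move the origin to $z$. In the new coordinates $(x,y)$,
$$\mathcal C:\ 2x+q(x,y)=0,\qquad \ell_+:\ x=(1+r)(y-1).$$
The substitution $(r,y)\mapsto(-r,-y)$ exchanges $\ell_+$ and $\ell_-$. Put $(a,b)=(\lambda_1/2,\lambda_2/2)$. In the limit, $\operatorname{diag}(a,b)$ carries the curve containing $P$ to a curve tangent to the one containing $Q$. At least one of the two curves is $\mathcal C$.

*A line and the hyperbola.* Inverting $(a,b)$ if necessary, we may assume that the line $ax=(1+r)(by-1)$ is tangent to $\mathcal C$. Substituting and taking the discriminant gives
$$2a-b^2-1=2r(a-b).$$
The right side is rational, so Galois conjugation gives $2a-b^2=2b-a^2$. Thus $a+b=-2$. Writing $a=-1+h$ and $b=-1-h$, we find $-4-h^2=4rh$. This contradicts $|r|<1$.

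*Two hyperbolas.* Their intersection is cut out on $\mathcal C$ by
$$q(ax,by)-a\,q(x,y)=a(a-1)x^2-2ra(b-1)xy-(1-r^2)(b^2-a)y^2.$$
We have $b^2\neq a$, since otherwise $a^2=b$ and $a^4=a$. So the multiplicity at the origin is exactly two. By Hurwitz's theorem, $(P_0,P_0)$ has multiplicity two and no other solution converges to the origin.

The limiting tangency is therefore at another point of $\mathcal C$. A line through the origin meets $\mathcal C$ transversally there, so the quadratic form above must be a square. Its discriminant vanishes exactly when
$$r^2(a-b)^2=(a-1)(a-b^2).$$
This determines $r^2$, so again $D=5$. Subtracting the conjugate equation gives $(a-b)(1-ab)=0$. With $ab=1$ the equation becomes $r^2=(a+b+1)/(a+b+2)$. Hence $a+b=-3/4$, which is impossible for real $a,b$ with product 1. ∎

*Proof of Theorem 1.* By Proposition 7, $b_{P_0}=2$ and every other $b_P$ is at most 1. Since $\sum b_P=4N-6k>2$, the curve $Z$ is irreducible. Now apply Propositions 4 and 6. ∎

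## 4. Heights and small sections

We turn to Theorem 2. In this section and the next, all data are defined over a sufficiently large number field. Sums $\sum_v$ over places carry the usual weights, so the archimedean places have total weight one. We put $\epsilon_v=1$ if $v\mid2\infty$ and $\epsilon_v=0$ otherwise. Implied constants are absolute.

Order the conjugates so that $|\lambda_1|\ge|\lambda_2|$, and put $s=\log|\lambda_1|$. Then $h(\mu)\le2s$, where $h$ is the Weil height.

**Three cited results.** We use adelic line bundles as in [Zh, YZ]. Adding a constant $\kappa$ to one means multiplying its archimedean metrics by $e^{-\kappa}$.

* *Arithmetic Siu inequality* ([Y1]; [YZ, Theorem 5.2.2]). Let $\bar A,\bar B$ be nef adelic $\mathbb Q$-line bundles on a projective variety of dimension $n$. If $\bar A^{n+1}>(n+1)\bar A^n\bar B$, then a positive multiple of $\bar A-\bar B$ has a nonzero section of norm at most 1 at every place.

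* *Uniform Bogomolov theorem* [Y2, Theorem 1.1]. There are absolute constants $c_1,c_2>0$ such that, for any genus two curve over $\overline{\mathbb Q}$ and any $P_1\in C(\overline{\mathbb Q})$, all but $c_2$ points $P\in C(\overline{\mathbb Q})$ satisfy
$$\hat h(P-P_1)>c_1\bigl(\max(h_{\rm Fal}(C),1)+\hat h(2P_1-K_C)\bigr).$$

* *Dyson's lemma* [Bo]. Take a nonzero polynomial of bidegree $(D_1,D_2)$, with $D_1\ge D_2$, and $n$ points with distinct first coordinates and distinct second coordinates. At one of these points it has a nonzero derivative of order $(j_1,j_2)$ with
$$j_1/D_1+j_2/D_2\ll(1/n+D_2/D_1)^{1/2}.$$

**The two partial heights.** For $\beta\in K$, let $\bar\Theta_\beta$ be half the pullback by $(1,\beta)$ of the canonically metrized Poincaré bundle. It is linear in $\beta$, and nef when $\beta$ is totally positive. So
$$\bar\Theta_\beta=\beta_1\bar L_1+\beta_2\bar L_2,$$
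where the $\bar L_i$ are nef adelic $\mathbb R$-line bundles of degree one on $C$.

The height $|x|_i^2$ attached to $\bar L_i$ is the Néron–Tate height of the projection of $x$ to the $\lambda_i$-eigenspace of $J(\overline{\mathbb Q})\otimes\mathbb R$. The two eigenspaces are orthogonal, and $|Tx|_i=|\lambda_i||x|_i$. Put $|x|^2=|x|_1^2+|x|_2^2$.

At an archimedean place, the curvature of $\bar L_i$ is the area form $|\omega|^2$ of the unit-area eigenform with eigenvalue $\lambda_i$ at that place. At a finite place we use two facts:

* the pullback of $\bar\Theta_\beta$ to an open polydisc has a frame of constant norm;
* its curvature on an open annulus is a constant multiple of length on the skeleton.

Both follow from Raynaud uniformization (see [G]). There the canonical metric is a model metric from the abelian quotient with good reduction, multiplied by the exponential of a quadratic function of the torus valuations. A polydisc or annulus maps into one residue class of that quotient. The valuations are constant on a polydisc, and affine functions of the log-radius on an annulus.

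Let $x:C\to\mathbb P^1$ be a hyperelliptic coordinate, and let $H$ be 1 plus the sum of the heights of its branch points. The bundle $\bar L_i|_C$ is half the pullback of a nef bundle $\bar M_i$ of degree one on $\mathbb P^1$. Write $\nu_i$ for its curvature at a given place, which is a probability measure. Its height $h_i$ satisfies $h_i(x(P))=2|P|_i^2$, so it vanishes at the branch points.

**Lemma 8.** *(a) If the disc $|x-a|<R$ contains at most one branch point, then*
$$\int_0^R\nu_i(|x-a|\le\varrho)\,\frac{d\varrho}{\varrho}=O(\epsilon_v).$$

*(b) Take $x=t$. Suppose that $|t-a|<R$ omits $0$ and contains exactly two branch points $a,a'$. Then there is $\kappa\ge0$ such that, for $|a-a'|\le\varrho<Re^{-2\epsilon_v}$,*
$$\nu_i(|t-a|\le\varrho)=\kappa\bigl(\log(\varrho/|a-a'|)+O(\epsilon_v)\bigr).$$

*(c) For the chordal distance, $\sum_v\sup_a\int-\log\operatorname{dist}_v(a,\cdot)\,d\nu_i\ll H$. Moreover $h_i=h+O(H)$.*

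*Proof.* At a finite place, shrink the disc by $|4|_v$. The factors of the hyperelliptic equation coming from outside branch points then have square roots. In (a), the preimage is a union of open discs and has no mass. In (b), it is the open annulus (or a disc of no mass) described by
$$t=\tfrac12(a+a')+\tfrac14(a-a')(w+w^{-1}),$$
and the formula follows.

At an archimedean place, the density in (a) is $|\varphi|^2$ or $|\varphi|^2/|x-a''|$, with $\varphi$ holomorphic and $a''$ the branch point. The mean value inequality gives $\nu_i(|x-a|\le\varrho)\ll\varrho/R$. In (b), neither eigenform vanishes over the disc. The density is therefore a constant times $(1+O(|t-a|/R))/|t-a||t-a'|$, which we integrate.

For (c), let $e^{-l_v}$ be the least distance between two branch points. By (a), the supremum at $v$ is at most $l_v+O(\epsilon_v)$, and $\sum_vl_v\ll H$. These potentials describe the difference between $\bar M_i$ and the standard metric, up to constants. So $h_i-h$ is within $O(H)$ of a constant, which we evaluate at a branch point. ∎

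**The auxiliary bundle.** Put $d=\max(1,\lambda_2^2)$. Choose $\beta\in K$ with $\beta_1\lambda_1^2\in[d,2d]$ and $\beta_2\in[1,2]$, and set
$$\bar{\mathcal L}=f^*\bar\Theta_\beta.$$
This bundle is nef, and its height vanishes on $f^{-1}(0)$. Its degrees on the two factors and its self-intersection are
$$d_1=\beta_1\lambda_1^2+\beta_2\lambda_2^2\asymp d,\qquad d_2=4(\beta_1+\beta_2)\asymp1,\qquad \mathcal L^2=8N\beta_1\beta_2\asymp d.$$

Suppose $x(P)$ is finite and not a branch point. Put $r_v(P)=e^{-2\epsilon_v}\min(1,\min_a|x(P)-a|_v)$, where $a$ runs over the finite branch points. The open disc of this radius about $x(P)$ lifts isomorphically to $C$, and
$$\sum_v\log(1/r_v(P))\ll h(x(P))+H. \tag{4}$$

**Lemma 9.** *Let $R\in f^{-1}(0)$, and let $z_l$ be algebraic local coordinates at $R$ on $C\times C$ or on $\Gamma$. Let $\Delta_v$ be open coordinate polydiscs of radii $r_{l,v}$, almost all equal to 1. Assume that each $\Delta_v$ is a product of discs in $C$ or, on $\Gamma$, a disc embedded by both projections. Let $\xi$ be a section of $m\mathcal L$, and let $\prod z_l^{j_l}$ be a monomial occurring in its Taylor series which is minimal for divisibility. Then, for $0<\theta\le1/2$,*
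$$0\le\sum_v\log\sup_{\Delta_v}\|\xi\|_v+\sum_lj_l\Bigl(\log\frac1\theta+\sum_v\log\frac1{r_{l,v}}\Bigr)+O(md\theta^2).$$

*Proof.* The coefficient of the monomial is a nonzero vector in the fiber of $m\mathcal L$ at $R$. The logarithms of its norms sum to zero because $R$ has height zero. We bound each norm by Cauchy's inequality.

At a finite place, use a frame of constant norm. At an archimedean place there is a frame whose logarithmic norm is a fixed multiple of $m\sum\beta_i|G_i|^2$, where the $G_i$ are formed from unit-area eigenforms and vanish at $R$. On $\theta\Delta_v$ the mean value inequality gives $|G_i|\ll\theta(|\lambda_i|+1)$. So this logarithmic norm is $O(md\theta^2)$ there. ∎

## 5. Separating the two heights

This section shows that multiplication by $\mu$ cannot carry one partial height close to the other. Use the coordinate $t$, scaled so that 1 is a branch point. Let $\bar M_2'$ and $\nu_2'$ be the pullbacks of $\bar M_2$ and $\nu_2$ by $t\mapsto\mu t$. Put
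$$\mathcal E=\bar M_1\cdot\bar M_2',\qquad \mathcal H=H+s.$$

**Proposition 10.** *If $\lambda_2^2\le|\lambda_1|$ and $s$ exceeds an absolute constant, then $\mathcal E\gg\mathcal H$.*

*Proof.* For a bundle $\bar A$ of degree zero on $\mathbb P^1$, put $\|\bar A\|^2=-\bar A^2$. This is the sum over places of the Dirichlet energies of its curvature measures $\chi_v$ [FR]. Keeping only the radial part of the energy on a family of disjoint annuli gives
$$\operatorname{energy}(\chi_v)\ge\sum_{\text{annuli}}\int\chi_v(|t-a|\le\varrho)^2\,\frac{d\varrho}{\varrho}, \tag{5}$$
where $a$ is the center of the annulus. By nefness, $\|\bar M_1-\bar M_2'\|^2\le2\mathcal E$.

*Step 1: the archimedean places.* At such a place, rescale $t$ and invert it if necessary, so that $\nu_2=|t|^2\nu_1$ and $|\mu|=|\lambda_2/\lambda_1|\le e^{-s/2}$. Chebyshev's inequality gives
$$\nu_1(|t|\le2)\ge\tfrac34,\qquad \nu_2'\bigl(|t|\le1/|2\mu|\bigr)\le\tfrac14.$$
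By (5), $\mathcal E\gg s$.

Suppose now that the proposition fails along a sequence of examples with $\mathcal E=o(\mathcal H)$. Then $1+s=o(\mathcal H)$ as well.

*Step 2: clusters.* Let $B_0$ be the set of branch points other than $0,\infty$. Put $B=B_0\cup\mu^{-1}B_0$ and $b=|B|\le12$. At each place define
$$\delta(a,a')=\log^+\frac1{|1-a'/a|},\qquad \Delta(a,u)=\{|t-a|\le|a|e^{-u}\}.$$
For $a\ne a'$ we have $\sum_v\delta(a,a')=h(a'/a)+O(1)$.

Call $u>0$ a *good level* if it satisfies both of the following:

* $u>10\epsilon_v+\delta(1,\mu^j)$ for $j=1,2,3$;
* $|u-\delta(a,a')|>10\epsilon_v$ for all distinct $a,a'\in B$.

Summed over all places, the other levels have measure $O(s)=o(\mathcal H)$. All integrands below are bounded, so those levels can be added or removed freely.

At a good level, $\delta(a,a')>u$ is an equivalence relation on $B$. Call its classes with at least two elements *clusters*. Order $B$ with $B_0$ first, and take the first element $a$ of a cluster as its center. The circles $\partial\Delta(a,u)$, over all good levels and clusters, sweep out disjoint annuli.

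For a cluster, let $m$ be its size, and let $p$ and $q$ be the numbers of its points in $B_0$ and $\mu^{-1}B_0$. Put $F=\nu_1(\Delta(a,u))$. Call the cluster *rich* if $p,q\ge2$, and *poor* otherwise. Write $\int^*$ for the sum over places of the integral over good levels of the sum over clusters. Then $\int^*1\ll\mathcal H$.

*Step 3: an upper bound.* For $a\in B$ put $\delta_a=\max_{a'\ne a}\delta(a,a')$ and $r_a=|a|e^{-\delta_a-\epsilon_v}$. Let $\bar E_a$ be the divisor $[a]$ with Green functions $\log^+(r_a/|t-a|)$. Its curvature is the circle measure of radius $r_a$, or the corresponding Berkovich point. The product formula gives $\bar E_a^2=-\sum_v\delta_a+O(1)$. Also $\bar E_a\cdot\bar E_{a'}\ge0$ for $a\ne a'$.

If $a\in B_0$, then $h_1(a)=0$, and Lemma 8(a) gives $\bar M_1\cdot\bar E_a=O(1)$. If $a\in\mu^{-1}B_0$, then likewise $\bar M_2'\cdot\bar E_a=O(1)$. In that case $\|\bar E_a-\bar M_2'\|^2\ll\mathcal H$, and
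$$\bar M_1\cdot\bar E_a\le O(1)+\mathcal E+\|\bar M_1-\bar M_2'\|\,\|\bar E_a-\bar M_2'\|=o(\mathcal H).$$
Since $\bar M_1^2\ge0$, it follows that
$$\Bigl\|b\bar M_1-\sum_a\bar E_a\Bigr\|^2\le\sum_a\sum_v\delta_a+o(\mathcal H)=\int^*m+o(\mathcal H).$$
The disc of a cluster contains the circles of its $m$ members and misses the others. So (5) yields
$$\int^*\bigl((bF-m)^2-m\bigr)\le o(\mathcal H). \tag{6}$$

*Step 4: poor clusters.* By Lemma 8(a), clusters with $p\le1$ contribute $O(1)$ to $\int^*F$. For clusters with $q\le1$ the same holds with $\nu_2'$ in place of $\nu_1$. By (5) and Cauchy–Schwarz, changing the measure costs $O(\sqrt{\mathcal H\mathcal E})$. Hence
$$\int^*_{\rm poor}F=o(\mathcal H). \tag{7}$$

*Step 5: clusters with $p=q=2$.* We claim that
$$\int^*_{p=q=2}(bF-m)^2\ge\int^*_{p=q=2}\frac{m^2}4-o(\mathcal H). \tag{8}$$
Fix a place and the two points $a,a'\in B_0$ of such a cluster. The relevant levels form an interval $I$, on which $m$ is constant. Let $u_1$ be its right endpoint, and put $l=\delta(a,a')-u_1\ge0$. On $(u_1,u_1+l)$ the cluster of $a$ is poor.

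Discard an initial segment of $I$ of length $2\epsilon_v$, and discard $I$ altogether if its length is $O(\epsilon_v)$. Lemma 8(b) gives
$$F(u)=\kappa\bigl(u_1-u+l+O(\epsilon_v)\bigr)\quad\text{on }I\cup[u_1,u_1+l].$$
Since $F\le1$, we have $\kappa|I|\ll1$. Replacing $F$ by $\kappa(u_1-u)$ on $I$ therefore changes the integral in (8) by $O(\kappa l|I|+\epsilon_v)$. Moreover,
$$\kappa l|I|\ll(|I|\,\kappa l^2)^{1/2},\qquad \kappa l^2\ll\int_{u_1}^{u_1+l}F\,du+\epsilon_v.$$
By (7) and Cauchy–Schwarz, these errors sum to $o(\mathcal H)$. The claim now follows from the inequality $\int_0^1(yw-m)^2dw\ge m^2/4$, valid for all real $y$.

*Step 6: counting.* Give each cluster a weight:

* $m^2-m$ if it is poor;
* $m^2/4-m$, which is at least $-1$, if $p=q=2$;
* $-m$, which is at least $-p-q$, in the remaining rich cases.

By (6), (7) and (8), the integral $\int^*$ of the weight is at most $o(\mathcal H)$.

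Fix a good level. To a cluster $S$ with $p\ge2$, associate the cluster $S^-$ containing $\mu^{-1}(S\cap B_0)$. This is a bijection onto the clusters with $q\ge2$, and $q(S^-)=p(S)$. At most three clusters have $p\ge2$, and the first condition on good levels excludes cycles of length at most three.

So these clusters fall into disjoint strings $S,S^-,\dots$ of two, three or four members. The two ends of a string are poor, and the other members are rich. We bound the weight of each string.

* A string of two has weight at least 4.
* For a string of three, let $p,q$ be the counts of the middle cluster. The ends have weight at least $p(p-1)+q(q-1)$. The total is at least 3 if $p=q=2$, and at least $p(p-2)+q(q-2)\ge3$ otherwise.
* In a string of four, both rich clusters have $p=q=2$, since $|B_0|\le6$. The total is at least $4-2=2$.

Clusters outside the strings are poor and have positive weight. A string exists at each good level $u<\delta(1,a)$ with $a\in B_0\setminus\{1\}$. The integral of the weight is therefore at least
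$$2\max_{a\in B_0}h(a)-o(\mathcal H)\gg\mathcal H.$$
This is a contradiction. ∎

## 6. Counting tangencies

We now bound the number of tangencies, and deduce the remaining theorems.

**Proposition 11.** *The number of tangencies is bounded by an absolute constant.*

*Proof.* Specialization preserves the equation $f=0$ and the degeneracy of $df$, and can be chosen to keep finitely many points distinct. So we may work over $\overline{\mathbb Q}$.

At most four tangencies share a value of $x(P)$. Discard those for which $x(P)$ or $x(Q)$ is a branch point or $\infty$. It suffices to bound the number $n$ of remaining tangencies $R_j=(P_j,Q_j)$ with distinct $x(P_j)$. We use an absolute constant $\Lambda$, to be fixed in the first case.

**The case $|\lambda_2|\ge\Lambda$.** Here $d=\lambda_2^2$. Choose $x$ with branch points $0,1,\infty$. The other three are ratios of products of theta constants, so $H\ll\max(h_{\rm Fal}(C),1)$ [P]. Equation (2) reads $x(Q)=\sigma(x(P))$ for a Möbius map $\sigma$.

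At each place, the Cartan decomposition gives $s_v\ge0$ and coordinates $w_v,w_v'$, obtained from $x$ by chordal isometries, such that
$$|w_v\circ\sigma|=e^{-s_v}|w_v'|.$$
Put $M=\sum_vs_v$. Then $h\circ\sigma\le h+O(M+1)$.

Number the points so that $|P_1|$ is largest, and put $X=|P_1|^2+H$. If $n>c_2$, the uniform Bogomolov theorem gives an index $j$ with $|P_j-P_1|^2\gg X$. Since $T(P_j-P_1)=2(Q_j-Q_1)$, Lemma 8(c) gives
$$dX\ll|Q_j-Q_1|^2\ll X+M.$$
For large $\Lambda$ we conclude that
$$dX\ll M. \tag{9}$$

Let $U_j$ be the set of places where $|w_v'(P_j)|>e^{s_v/2}$. On $U_i\cap U_j$, the points $x(P_i)$ and $x(P_j)$ are within $2^{\epsilon_v}e^{-s_v/2}$ of each other. For $i\ne j$, Liouville's inequality gives
$$\sum_{v\in U_i\cap U_j}s_v\ll X\ll M/d.$$
So, for large $\Lambda$, at most one $j$ has $\sum_{U_j}s_v>2M/3$. Discard it. For the others,
$$|w_v(Q_j)|\le e^{-s_v/2}\ \text{ for }v\notin U_j,\qquad \sum_{v\notin U_j}s_v\ge M/3. \tag{10}$$

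We construct a section which is small near these points. Put $\varphi_v=\min(\log^+|1/w_v|,\,s_v/4)$. Let $\bar A$ and $\bar A'$ be $\mathcal O(1)$ with the metrics defined in the coordinate $w_v$ by $\log\max(1,|w_v|)$ and $\log\max(e^{-s_v/4},|w_v|)$. Add the constant $M$ to both.

These bundles are semipositive and have nonnegative heights, so they are nef. They satisfy $\bar A-\bar A'=(\varphi_v)_v$ and $\bar A\cdot\bar A'\ll M$. Pull them back to $C\times C$ by $x(Q)$.

By the parallelogram law, adding $(TP+2Q-c)^*\bar\Theta_\beta$ to $\bar{\mathcal L}$ gives a sum of nef pullbacks from the two factors. Hence the image of $c_1(\bar{\mathcal L})^2$ under $x(Q)$ is at most $O(d)(\nu_1+\nu_2)$. By Lemma 8(c),
$$\sum_v\int\varphi_v\,c_1(\bar{\mathcal L})^2\ll dH.$$

Fix a small rational $\alpha>0$. Apply the Siu inequality to $\bar{\mathcal L}+\kappa+\alpha\bar A'$ and $\alpha\bar A$. Triple products of $\bar A,\bar A'$ vanish, and the projection formula gives $\bar{\mathcal L}\bar A\bar A'\ll dM$. So the difference of the two sides is at least
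$$3\kappa\,\mathcal L^2-O(\alpha dH)-O(\alpha^2dM).$$
It is positive for some $\kappa\ll\alpha H+\alpha^2M$. We obtain a nonzero section $\xi$ of some $m\mathcal L$ with
$$\log\|\xi\|_v\le m(\kappa_v-\alpha\varphi_v),\qquad \sum_v\kappa_v=\kappa.$$

Push its divisor down to $\mathbb P^1\times\mathbb P^1$, where it has bidegree $(2md_1,2md_2)$. The projection is étale at each $R_j$. By Dyson's lemma, at some $R_j$ the Taylor series of $\xi$ has a minimal monomial of exponents
$$j_1\ll\zeta md,\qquad j_2\ll\zeta m,\qquad\text{where }\zeta=(1/n+1/d)^{1/2}.$$

Use Lemma 9 with radii $r_v(P_j)$ and $e^{-s_v}r_v(Q_j)$. For $v\notin U_j$, (10) gives $\varphi_v\ge s_v/4-O(\epsilon_v)$ on the whole polydisc. Dividing by $mM$ and using (4), (9) and (10), we get
$$\alpha\ll\frac\alpha d+\alpha^2+\theta^2+\zeta\log\frac1\theta.$$
Choose $\alpha$ small, then $\theta$ small, and then $\Lambda$ large. The inequality now bounds $n$ by an absolute constant.

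**The case $|\lambda_2|<\Lambda$.** Since $n\le4N$, we may assume that $s$ is large. Use the coordinate $t$ and the notation of Section 5. As $\mu$ is not a root of unity, it does not preserve the branch set. So $\Gamma$ is irreducible, and we work on its normalization. There $\deg\mathcal L\asymp1$.

Denote bundles by their height functions, and expand
$$f^*\bar L_i=\lambda_i^2|P|_i^2+4|Q|_i^2+|c|_i^2-4\lambda_i\langle P,Q\rangle_i-2\lambda_i\langle P,c\rangle_i+4\langle Q,c\rangle_i.$$
We compute $f^*\bar L_1\cdot f^*\bar L_2$ on $\Gamma$. This curve is invariant under changing the sign of $P$ or of $Q$, so the odd products vanish. The others are of three kinds.

* Products of the first three terms are nonnegative by nefness. They include $4\lambda_1^2\mathcal E$ and $8|c|_1^2$.
* The product $\langle P,c\rangle_1\cdot\langle P,c\rangle_2$ vanishes. It is a multiple of the Néron–Tate pairing of the two projections of $c$, which are orthogonal. The same holds for $Q$.
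* The product $\langle P,Q\rangle_1\cdot\langle P,Q\rangle_2$ is $O(\mathcal H)$. Indeed, the bundles $|P\pm Q|_i^2$ are nef, so its absolute value is at most the self-intersection of $|P|^2+|Q|^2$. By Zhang's inequality [Zh], this is at most twice the degree times the essential minimum. The latter is $O(\mathcal H)$ by Lemma 8(c), on taking $t(P)$ to be a root of unity.

The last product has coefficient $16\lambda_1\lambda_2$, which is small compared with $\lambda_1^2$. Proposition 10 therefore gives
$$\bar{\mathcal L}^2\cdot\Gamma\ge2\beta_1\beta_2\,f^*\bar L_1\cdot f^*\bar L_2\gg\mathcal H',\qquad \mathcal H'=\mathcal H+|c|_1^2/\lambda_1^2.$$

Apply the Siu inequality with $\bar B$ a constant. We get a nonzero section $\xi$ of some $m\mathcal L|_\Gamma$ with
$$-\sum_v\log\sup\|\xi\|_v\gg m\mathcal H'.$$
It vanishes to order $O(m/n)$ at some $R_j$.

At that point $|\lambda_1||P_j|_1\le2|Q_j|_1+|c|_1$ and $t(Q_j)=\mu t(P_j)$. With Lemma 8(c), these give $h(t(P_j)),\,h(t(Q_j))\ll\mathcal H'$. Apply Lemma 9 with the coordinate $t(P)-t(P_j)$, the radii $\min(r_v(P_j),r_v(Q_j)/|\mu|_v)$ and $\theta=1/2$. We obtain
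$$\mathcal H'\ll\mathcal H'/n+1.$$
Since $\mathcal H'\ge s$ is large, $n$ is bounded. ∎

*Proof of Theorem 2.* The exceptional points differ by torsion. After specialization to $\overline{\mathbb Q}$, the uniform Bogomolov theorem gives $k\le c_2$. Proposition 11 and Lemma 5 bound $\sum_P\lfloor b_P/2\rfloor$. Now apply Proposition 4. ∎

*Proof of Theorem 3.* Part (b) was proved in Section 2. For (a), we allow constants to depend on $(C,P_0)$.

The set of tangencies is Galois stable over a fixed number field. So, by Proposition 11, each tangency $(P,Q)$ has bounded degree. It satisfies $T(P-P_0)=2(Q-P_0)$. By (2) and Lemma 8(c),
$$\lambda_1^2|P-P_0|_1^2=4|Q-P_0|_1^2\ll|P-P_0|_1^2+s+1.$$
Hence $|P-P_0|_1\to0$ as $N\to\infty$, and $h(t(P))$ is bounded. By Northcott's theorem, $P$ ranges over a finite set.

Both partial heights are positive on points of infinite order, because the eigenvalues of $T$ are irrational. So, for all but finitely many $T$, the points $P-P_0$ and $Q-P_0$ are torsion. Then $(P,Q)$ ranges over a finite set.

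By hypothesis $t(P)\ne0,\infty$, so $\mu=t(Q)/t(P)$ takes finitely many values. Each value determines the line $\mathbb QT$. Outside finitely many lines there are therefore no tangencies, and Proposition 4 completes the proof. ∎
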